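\documentclass[fontsize=12pt,a4paper,leqno,parskip=half-,abstract=true]{scrartcl}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\swapnumbers
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand\eps{\varepsilon}
\newcommand\mi{\mathrm{i}}
\newcommand\CC{\mathbb{C}}
\newcommand\RR{\mathbb{R}}
\renewcommand\Re{\mathrm{Re}\,}
\renewcommand\Im{\mathrm{Im}\,}

\begin{document}
\title{Real connections and complex blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Homoclinic and heteroclinic orbits of analytic vector fields are bounded in real time. Fiedler has shown that they develop singularities in complex time, if the relevant eigenvalues are real, semisimple, and nonresonant. He has asked what happens otherwise.

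\smallskip\noindent
We prove that a connecting orbit forces singularities in complex time for \emph{any} spectrum, in any dimension. If a single orbit leads from one hyperbolic equilibrium to another, or back to the same one, then almost every solution in the unstable manifold is singular. In fact, the complex entire solutions form a pluripolar set. We do not decide whether the connecting orbit itself can belong to that set.

\smallskip\noindent
In particular, complete holomorphic flows on Stein manifolds have no saddle connections. For semilinear parabolic PDEs, any connection implies finite time blow-up inside the complex unstable manifold. We also extend Ushiki's planar obstruction to all dimensions. An entire map with a homoclinic orbit, transverse or not, never embeds in an analytic flow. If symplectic, it is never nondegenerately analytically integrable.

\smallskip\noindent
The proofs replace linearization and almost-periodicity by a maximum principle on exponentially thin tubes, which follows from Siu's theorem on Lelong numbers.
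\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Connecting orbits}
Consider an ordinary differential equation (ODE)
\begin{equation}\label{ode}
\dot z=f(z),\qquad z(0)=z_0\,,
\end{equation}
with $f$ holomorphic on an open set $\Omega\subseteq\CC^N$, and with local flow $\Phi^t$. Real analytic vector fields provide the main examples. We write complex time as $t=\sigma+\mi\tau$. A function of time is called \emph{complex entire} if it extends holomorphically to all $t\in\CC$.

By a \emph{connecting orbit} we mean a nonstationary solution $\Gamma:\RR\to\Omega$ such that
\begin{equation}\label{conn}
\begin{aligned}
\Gamma(t)-\gamma(t)&=\mathcal O(e^{-a|t|}) &&\text{for } t\to-\infty,\\
\Gamma(t)-v&=\mathcal O(e^{-a|t|}) &&\text{for } t\to+\infty,
\end{aligned}
\end{equation}
for some $a>0$. The \emph{target} $v\in\Omega$ is an equilibrium. The \emph{source} $\gamma$ is an equilibrium or a periodic solution in $\Omega$. All homoclinic and heteroclinic orbits between hyperbolic equilibria qualify.

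Let $W^u$ be the set of those $z_0$ for which $z(t)-\gamma(t)$ decays exponentially in backward time. This is an immersed complex manifold. At a hyperbolic equilibrium it is the usual unstable manifold; at a periodic orbit it is the strong unstable fiber of $\gamma(0)$. The manifold $W^s$ of $v$ is defined in the same way, in forward time.

Complex singularities of $\Gamma$ matter for real dynamics. Under discretization with step size $\eps$, or under rapid forcing, analyticity of a nondegenerate homoclinic orbit in a strip $|\Im t|\le\eta$ bounds its splitting by $C_\eta\exp(-\eta/\eps)$; see \cite{FS}. Without singularities, $\eta$ would be arbitrary. This led Fiedler \cite{F} to the general question whether real connections must come with blow-up in complex time.

\subsection{Spectral assumptions}
The first answer is due to Ushiki \cite{U}: real planar diffeomorphisms which extend to automorphisms of $\CC^2$ have no saddle connections. His argument needs one-dimensional invariant manifolds. So do the results for nonlinear heat equations by Stuke \cite{St}, and by Jaquette, Lessard, and Takayasu \cite{JLT}.

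In higher dimensions, \cite{F} proves that $\Gamma$ is not complex entire if the unstable spectrum of the source equilibrium and the stable spectrum of the target are both real, semisimple, and nonresonant. For parabolic partial differential equations (PDEs), Fiedler and Stuke \cite{FSt} keep these assumptions at the source, and require a stable target. In their quadratic heat equation, the verification of nonresonance at nonhomogeneous equilibria extends up to unstable dimension 22.

These assumptions make $\Gamma$ quasi-periodic in imaginary time, near the source. A pair of nonreal eigenvalues destroys this recurrence, and so does a resonant term. The orbit then leaves the local unstable manifold in the imaginary direction. A prize for settling the existence of complex entire homoclinic orbits, in such cases, is offered in \cite{F}.

\subsection{Connecting orbits force blow-up, for any spectrum}
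Our main result makes no assumption beyond \eqref{conn}. Recall that a set is \emph{pluripolar} if, locally, it lies in $\{\psi=-\infty\}$ for some plurisubharmonic $\psi\not\equiv-\infty$. Pluripolar subsets of $\CC^k$ have Lebesgue measure zero, and so do their intersections with $\RR^k$, in $\RR^k$.

\begin{thm}\label{main}
Let $\Gamma$ be a connecting orbit of \eqref{ode}. Let $F:\Omega\to\CC$ be holomorphic, and not constant along $\Gamma$.\\
Then the initial conditions $z_0\in W^u$ for which $F(z(t))$ is complex entire form a pluripolar subset of $W^u$. If the source is an equilibrium, the same holds in $W^s$.
\end{thm}

For example, $F$ may be any coordinate which varies along $\Gamma$. The domain $\Omega$ may be an arbitrarily thin neighborhood of the closure of $\Gamma$. For entire vector fields, singularities mean blow-up.

\begin{cor}\label{blow}
Let $f$ be entire, real on $\RR^N$, and with a real connecting orbit. Then the following holds for almost every real $z_0\in W^u$, and also for almost every $z_0\in\RR^N$.\\
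Either $z(t)$ blows up in finite real time, or there exists $\sigma_0\in\RR$ such that $\tau\mapsto z(\sigma_0+\mi\tau)$ blows up at finite $\tau$.
\end{cor}

A holomorphic vector field is called \emph{complete} if all its solutions exist for all complex times. See \cite{Su,Fo,BF} for such flows, mostly on surfaces.

\begin{cor}\label{stein}
A complete holomorphic vector field on a Stein manifold, of any dimension, has no connecting orbit. In particular, it has no homoclinic or heteroclinic orbit between hyperbolic equilibria.
\end{cor}

We can also say how soon singularities appear, near $\Gamma$. Let $\varrho(z_0)\le\infty$ denote the radius of convergence of $F(z(t))$ at $t=0$.

\begin{thm}\label{rate}
In theorem \ref{main}, assume the source is an equilibrium. Then
\begin{equation}\label{olog}
\inf\{\varrho(z_0)\,:\ z_0\in W^u,\ |z_0-\Gamma(0)|\le\delta\}\ =\ o(\log(1/\delta)),\qquad\text{for }\delta\searrow0.
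\end{equation}
\end{thm}

Let us delimit these results. Under its spectral assumptions, \cite{F} locates a singularity on $\Gamma$ itself. We drop those assumptions, and locate singularities on almost all orbits of $W^u$. This includes almost all orbits in any open set of connections within $W^u$, as it occurs for stable targets or for coinciding separatrices of integrable systems. It does not exclude that an individual $\Gamma$ lies in the exceptional set. The prize question of \cite{F}, which concerns one individual orbit, is therefore not settled here.

Some restriction on the limit sets is necessary. Certain Schr\"odinger equations $\ddot y=(V(t)-E)y$, with $V$ a sum of two cosines, possess exponentially decaying eigenfunctions \cite{FSW}. Generate the cosines by two harmonic oscillators. We obtain a quadratic ODE in $\RR^6$ with only entire solutions, and with an orbit which is exponentially homoclinic to a 2-torus.

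\subsection{PDE blow-up}
Next consider semilinear parabolic equations
\begin{equation}\label{pde}
\dot z=Az+f(z).
\end{equation}
Here $A$ generates an analytic semigroup on a complex Banach space $X$, and $f:\Omega\to X$ is holomorphic on an open subset $\Omega$ of a fractional power space $X^\alpha$, $0\le\alpha<1$. See \cite{H}. Connecting orbits are defined by \eqref{conn}, in the norm of $X^\alpha$. Let $T>0$ be a period of $\gamma$; any $T$ will do for an equilibrium. We assume \emph{finite unstable dimension}: outside the closed unit disc, the spectrum of $D\Phi^T(\gamma(0))$ consists of finitely many eigenvalues of finite algebraic multiplicity. This is automatic if $A$ has compact resolvent.

\begin{thm}\label{thmpde}
Let \eqref{pde} possess a connecting orbit $\Gamma$ of finite unstable dimension.\\
(i) Theorem \ref{main} holds in the local unstable manifold $W^u_{\rm loc}$ of the source.\\
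(ii) Assume the source is an equilibrium, $\Omega=X^\alpha$, and $f$ is bounded on bounded sets. Then, for all $z_0\in W^u_{\rm loc}$ outside a pluripolar set, there exists $\tau\in\RR$ such that the solution $\sigma\mapsto z(\sigma+\mi\tau)$ emanates from the source at $\sigma=-\infty$, and becomes unbounded in $X^\alpha$ at finite real time $\sigma$.
\end{thm}

The target may be unstable, and the unstable dimension is arbitrary. The theorem applies to reaction-diffusion systems with entire nonlinearities on smooth bounded domains of any dimension. It also applies to the Cahn-Hilliard, Kuramoto-Sivashinsky, and steadily forced Navier-Stokes equations on tori. In each case, one real connection between hyperbolic equilibria implies finite time blow-up of complex-valued solutions in the unstable manifold.

\subsection{Entire maps}
Explicit Runge-Kutta schemes and the St\"ormer-Verlet scheme turn entire vector fields into entire maps $\Psi:\CC^N\to\CC^N$. Backward error analysis approximates $\Psi$ by the time-$\eps$ map of an analytic flow, with an exponentially small remainder \cite{HLW}. Near a connection, that remainder can never vanish identically.

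Let $x_{n+1}=\Psi(x_n)$, $n\in\mathbb Z$, converge to hyperbolic fixed points $v_\pm$ for $n\to\pm\infty$. Assume $x_n\ne v_+$ for all $n$. Let $\Lambda$ be the closure of this orbit. Let $E^u$ be the unstable eigenspace of $\Psi'(v_-)$, and $E^s$ the stable eigenspace of $\Psi'(v_+)$. A \emph{symmetry} is a holomorphic vector field $\xi$ near $\Lambda$ such that $\xi\circ\Psi=\Psi'\xi$. By hyperbolicity $\xi(v_\pm)=0$. Hence $\xi'(v_\pm)$ commutes with $\Psi'(v_\pm)$.

\begin{thm}\label{thmmap}
For entire $\Psi$, no symmetry $\xi$ satisfies
\begin{equation}\label{signs}
\Re\mathrm{spec}\,\big(\xi'(v_-)|_{E^u}\big)>0>\Re\mathrm{spec}\,\big(\xi'(v_+)|_{E^s}\big).
\end{equation}
\end{thm}

In the symplectic case $N=2d$, first integrals $I_1,\dots,I_d$ are called \emph{nondegenerate} at a hyperbolic fixed point if the linearizations of their Hamiltonian vector fields span a Cartan subalgebra of $\mathfrak{sp}(2d,\CC)$. This is the usual notion from the theory of Liouville integrability.

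\begin{cor}\label{corint}
(i) Near $\Lambda$, the entire map $\Psi$ is not the time-$\eps$ map of any analytic flow.\\
(ii) Assume $\Psi$ is symplectic and $v_-=v_+$\,. Then $\Psi$ does not possess $d$ analytic first integrals near $\Lambda$ which are nondegenerate at the fixed point.
\end{cor}

Neither transversality nor a small parameter is required.

\subsection{Overview}
Section \ref{Cot} collects background on unstable manifolds and on radii of convergence. In section \ref{Tub} we observe that solutions which start $e^{-cs}$-close to $\Gamma$ stay near the target on a complex time disc with center $s$ and radius proportional to $s$. Sections \ref{Hul} and \ref{Har} show that plurisubharmonic functions cannot overlook such thin tubes, once we pass to the smallest analytic set which contains the past of $\Gamma$. The resulting maximum principle of section \ref{Max} carries smallness from the target back to all times, if all solutions in that set are entire. This gives the contradiction of section \ref{Pro}. Section \ref{Dis} treats maps.

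Two ideas are borrowed. Comparing the growth of a family of entire functions by the radii of their sublevel sets goes back to Lelong; see \cite{LG}, and Demailly's application to non-Stein bundles \cite{D78}. Producing analytic sets from limits of plurisubharmonic functions goes back to Bombieri \cite{B} and Siu \cite{Siu}.

\section{Complex time}\label{Cot}
We treat \eqref{ode} as the case $A=0$, $X=\CC^N$ of \eqref{pde}, and write $\|\cdot\|$ for the norm of $X^\alpha$. The local semiflow $(t,z)\mapsto\Phi^t(z)$ extends holomorphically to a neighborhood of each point of its domain with $t>0$; see \cite[section 3.4]{H} and \cite[section 1.2]{FSt}.

A \emph{contraction} will be an injective holomorphic map $P:U\to U$ of an open ball $U\subset\CC^k$ around $0$, in some Hermitian norm, such that
\begin{equation}\label{contr}
|P\zeta|\le q|\zeta|,\qquad 0<q<1.
\end{equation}
Such $P$ is biholomorphic onto its open image. An \emph{unstable chart} is a holomorphic embedding $h:U\to\Omega$, together with a contraction $P$, such that
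\begin{equation}\label{chart}
h(0)=\gamma(0),\qquad \Phi^T\circ h\circ P=h.
\end{equation}

The strong unstable manifold theorem for $\Phi^T$ provides an unstable chart with $h(U)=W^u_{\rm loc}$\,, as a graph over the unstable eigenspace \cite{HPS,H}. It is holomorphic because Perron's equation is solved by the holomorphic implicit function theorem; compare \cite[section 2]{F}. For real equations and real $\gamma$, it maps $U\cap\RR^k$ onto the real local manifold. Any backward orbit of $\Phi^T$ which converges to $\gamma(0)$ exponentially enters $h(U)$. After a time shift by a multiple of $T$, we may therefore assume
\begin{equation}\label{zetaj}
\Gamma(-jT)=h(\zeta_j),\qquad \zeta_j:=P^j\zeta_0\,,\qquad \zeta_0\ne0,
\end{equation}
for all $j\ge0$.

Each $\zeta\in U$ defines a backward solution $z(t,\zeta):=\Phi^{t+nT}(h(P^n\zeta))$, for $-nT\le t\le0$. It is holomorphic near $(-\infty,0]\times U$, and
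\begin{equation}\label{shift}
z(t,P\zeta)=z(t-T,\zeta).
\end{equation}
If the source is an equilibrium, $W^u_{\rm loc}$ carries a reduced holomorphic ODE on $U$, with local flow $\varphi^t$ and equilibrium $0$. By Gronwall's inequality and \eqref{contr}, there then exists $\kappa>0$ such that
\begin{equation}\label{kappa}
\varphi^t(P^n\zeta)\in U\quad\text{is defined for all complex } |t|<\kappa n,
\end{equation}
for all large $n$ and all $\zeta\in U$.

Next we recall the theory of Hartogs series. Let $G(t,\zeta)=\sum a_j(\zeta)t^j$ be holomorphic near $\{0\}\times U$, where $U\subseteq\CC^k$ is any domain. Let $\varrho(\zeta)$ be the radius of convergence, and define
\begin{equation}\label{R}
R(\zeta):=\lim_{\delta\searrow0}\ \inf_{|\zeta'-\zeta|<\delta}\varrho(\zeta')\ \in(0,\infty].
\end{equation}

\begin{lem}\label{hartogs}
The series defines a holomorphic function on the open set $\{|t|<R(\zeta)\}$. Either $R\equiv\infty$, or else $-\log R$ is plurisubharmonic and $\{\varrho=\infty\}$ is pluripolar.
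\end{lem}

\begin{proof}
The plurisubharmonic functions $j^{-1}\log|a_j|$ are locally uniformly bounded above, by Cauchy's estimates. Their upper limit is $u=-\log\varrho$. Its upper semicontinuous regularization $u^*=-\log R$ is therefore plurisubharmonic, or identically $-\infty$. Hartogs' lemma gives locally uniform convergence for $|t|<R$. The set $\{u<u^*\}$ is pluripolar, by the Bedford-Taylor theorem on negligible sets \cite{BT,K}. Finally, $\{u=-\infty\}\subseteq\{u<u^*\}\cup\{u^*=-\infty\}$.
\end{proof}

Now let $G(t,\zeta)=F(z(t,\zeta))$, in an unstable chart. By \eqref{shift}, $\varrho(P\zeta)$ is the radius of convergence of $G(\cdot,\zeta)$ at $t=-T$. For an analytic function on a real interval, that radius is 1-Lipschitz in the base point. Since $P$ is a local homeomorphism, we obtain
\begin{equation}\label{lip}
R(P\zeta)\le R(\zeta)+T,\qquad R(\zeta)\le R(P\zeta)+T.
\end{equation}

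\section{Thin tubes at the target}\label{Tub}
The following lemma is all we need to know about the target.

\begin{lem}\label{tube}
Let $\Gamma(t)$, $t\ge0$, be a solution which converges exponentially to an equilibrium $v$. Then there exist $b,c>0$, and numbers $\delta_s\to0$ for $s\to\infty$, with the following property.\\
For all large $s$ and $\|z_0-\Gamma(0)\|\le e^{-cs}$, the solution $z(t)$ exists for $0\le t\le s+2bs$. It extends holomorphically from the real diameter to the disc $|t-s|\le2bs$, and $\|z(t)-v\|\le\delta_s$ there.
\end{lem}

\begin{proof}
Let $\|\Gamma(t)-v\|\le Ce^{-at}$. The closure of $\Gamma([0,\infty))$ is compact in $\Omega$. Hence there exist $L,\delta>0$ such that
\begin{equation}\label{E1}
\|\Phi^t(z)-\Gamma(\sigma+t)\|\le e^L\|z-\Gamma(\sigma)\|
\end{equation}
for $\sigma\ge0$, $0\le t\le1$, and $\|z-\Gamma(\sigma)\|\le\delta$. Moreover, $\Phi$ is holomorphic near $(1,v)$, and $\Phi^t(v)=v$. Adjusting $L$ and $\delta$, we find $0<\vartheta<1$ such that also
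\begin{equation}\label{E2}
\|\Phi^t(z)-v\|\le e^L\|z-v\|
\end{equation}
for complex $|t-1|\le\vartheta$ and $\|z-v\|\le\delta$.

Put $c:=L+a$, $\beta:=\min\{1/3,\,a/(3L)\}$, and $m:=\lfloor\beta s\rfloor$. Iteration of \eqref{E1} gives
\[
\|z(s-m)-v\|\le e^{L(s+1)-cs}+Ce^{-2as/3}\le C'e^{-2as/3}.
\]
Since $e^{Lm}\le e^{as/3}$, we can now iterate \eqref{E2} $m$ times, for large $s$. The function
\[
z(s-m+mt):=(\Phi^t)^m(z(s-m))
\]
is holomorphic for $|t-1|\le\vartheta$. It agrees with the solution for real $t$, and it stays within $\delta_s:=C'e^{-as/3}$ of $v$. Its argument covers the disc of radius $\vartheta m$ around $s$. The choice $b:=\beta\vartheta/4$ proves the lemma.
\end{proof}

\section{Analytic hulls at the source}\label{Hul}
In sections \ref{Hul}--\ref{Max} we fix $T>0$, a contraction $P:U\to U$, and an orbit $\zeta_j=P^j\zeta_0$ with $\zeta_0\neq0$. Resonances may confine this orbit to a proper analytic subset of $U$. We account for all of them by passing to the smallest such set. For the properties of analytic sets used here, see \cite[chapter II]{D}.

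\begin{lem}\label{hull}
There exists an analytic set $Z\subseteq U$, the \emph{hull}, such that $\zeta_0\in Z$ and $P^{-1}(Z)=Z$, with the following property.\\
Let $Z_1,\dots,Z_m$ be the irreducible components of $Z$ through $0$. Then each $Z_i$ has positive dimension, and no proper analytic subset of $Z_i$ contains all those $\zeta_j$ which lie in $Z_i$\,.
\end{lem}

\begin{proof}
Let $\mathcal I$ be the ideal of holomorphic germs at $0$ which vanish at $\zeta_j$ for all large $j$. The ring of germs is Noetherian, so $\mathcal I$ has finitely many generators $g_l$\,. The ring automorphism $g\mapsto g\circ P$ maps $\mathcal I$ onto itself. Therefore the $g_l\circ P$ generate $\mathcal I$ as well. Let $Y$ be the common zero set of the $g_l$ in a sufficiently small ball $U'$. For $\zeta\in U'$ we then have $\zeta\in Y$ if, and only if, $P\zeta\in Y$.

Choose $J$ with $P^J(U)\subseteq U'$, and define $Z:=\{\zeta\in U: P^J\zeta\in Y\}$. Then $P^{-1}(Z)=Z$ and $Z\cap U'=Y$. Since $\zeta_j\in Y$ for large $j$, all $\zeta_j$ lie in $Z$. In particular $0$ is not isolated in $Z$, and each $Z_i$ has positive dimension.

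Suppose a proper analytic subset $S$ of $Z_1$\,, say, contains all $\zeta_j\in Z_1$\,. Then $S':=S\cup Z_2\cup\dots\cup Z_m$ contains $\zeta_j$ for all large $j$. The defining germs of $S'$ thus belong to $\mathcal I$, and $S'\supseteq Z\supseteq Z_1$ near $0$. But $S'\cap Z_1$ is a proper analytic subset of the irreducible set $Z_1$\,, and hence nowhere dense in $Z_1$\,. This contradiction proves the lemma.
\end{proof}

\section{Lelong numbers and a Harnack inequality}\label{Har}
We call a function $Z\to[-\infty,\infty)$ plurisubharmonic if it is upper semicontinuous, and subharmonic or $-\infty$ along each holomorphic disc in $Z$. We use four classical results. Let $M$ denote a connected complex manifold.
\begin{itemize}
\item \emph{Compactness} \cite[theorem 3.2.12]{Ho}. A sequence of nonpositive plurisubharmonic functions on $M$ either tends to $-\infty$ locally uniformly, or has a subsequence which converges in $L^1_{\rm loc}$ to a plurisubharmonic $\psi\not\equiv-\infty$.
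\item \emph{Siu's theorem} \cite{Siu}. For plurisubharmonic $\psi\not\equiv-\infty$ and $\nu>0$, the points where $\psi$ has Lelong number at least $\nu$ form a proper analytic subset of $M$. These are the points where $\psi(w)\le\nu\log|w|+\mathcal O(1)$, in centered local coordinates.
\item \emph{Desingularization} \cite{AHV}. Each irreducible analytic set is the image of some $M$ of the same dimension, under a proper holomorphic map.
\item \emph{Remmert's theorem} \cite[chapter II]{D}. Proper holomorphic maps send analytic sets to analytic sets, and do not raise their dimension.
\end{itemize}

\begin{lem}\label{harnack}
For each $c>0$ there exists $r_0=r_0(c)>0$ with the following property. Let $R:Z\to(0,\infty]$ be any function which satisfies \eqref{lip}, with $-\log R$ plurisubharmonic. Assume $r:=\inf_ZR$ is finite and $r\ge r_0$\,.\\
Then $R(\zeta)<2r$ at some $\zeta\in Z$ with $|\zeta-\zeta_0|\le e^{-cr}$.
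\end{lem}

\begin{proof}
Suppose not. Then there are such functions $R_n$\,, with finite infima $r_n\to\infty$, and with
\begin{equation}\label{big}
R_n(\zeta)\ge2r_n\quad\text{for all }\zeta\in Z,\ |\zeta-\zeta_0|\le e^{-cr_n}.
\end{equation}
Consider the plurisubharmonic functions
\[
\psi_n:=r_n\log(r_n/R_n)\le0.
\]

First we extract a limit. Choose $J$ such that $P^J(Z)$ lies in a compact subset $K$ of $Z_1\cup\dots\cup Z_m$\,. Somewhere in $Z$ we have $R_n\le r_n+1$. By \eqref{lip}, $R_n\le r_n+1+JT$ somewhere in $K$. At that point $\psi_n\ge-1-JT$. Passing to a subsequence, we may assume all these points lie in $Z_1$\,. Let $\pi:M\to Z_1$ be a desingularization. The functions $\psi_n\circ\pi$ do not tend to $-\infty$ uniformly on the compact set $\pi^{-1}(K\cap Z_1)$. A subsequence therefore converges in $L^1_{\rm loc}(M)$ to a plurisubharmonic $\psi\not\equiv-\infty$.

Next fix any $j$ with $\zeta_j\in Z_1$\,, and a point $w_j\in\pi^{-1}(\zeta_j)$. Choose a coordinate ball $|w|<1$ in $M$, centered at $w_j$\,. The map $P^{-j}\circ\pi$ is holomorphic near $w_j$\,. It takes values in $Z$ and sends $w_j$ to $\zeta_0$\,. For large $n$, it therefore maps the ball $|w|\le e^{-2cr_n}$ into the set of \eqref{big}. On that ball, \eqref{lip} implies
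\[
R_n\circ\pi\ge2r_n-jT\ge\tfrac32r_n\,,\qquad\text{and hence}\qquad\psi_n\circ\pi\le-r_n/3.
\]
The supremum of a plurisubharmonic function over $|w|\le\rho$ is convex in $\log\rho$. Since $\psi_n\le0$, we conclude
\[
\psi_n(\pi(w))\le\frac1{6c}\log|w|\qquad\text{for }e^{-2cr_n}\le|w|<1.
\]
In the limit, $\psi(w)\le(6c)^{-1}\log|w|$ almost everywhere in $|w|<1$. By the submean property, this holds everywhere in the ball. Thus $\psi$ has Lelong number at least $\nu:=1/(6c)$ at $w_j$\,. Note that $\nu$ does not depend on $j$.

By Siu's theorem, all $w_j$ lie in one proper analytic subset $E\subset M$. By Remmert's theorem, $\pi(E)$ is an analytic subset of $Z_1$ of lower dimension. It contains all $\zeta_j\in Z_1$\,. This contradicts lemma \ref{hull}.
\end{proof}

\section{A maximum principle on thin tubes}\label{Max}
We now study functions $H$ which are holomorphic near $\CC\times Z$ and satisfy
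\begin{equation}\label{funct}
H(t+T,P\zeta)=H(t,\zeta)\qquad\text{for all }t\in\CC,\ \zeta\in Z.
\end{equation}
No growth condition is imposed.

\begin{lem}\label{maxp}
Let $c>0$ and $r\ge r_0(c)$. Then every such $H$ satisfies
\begin{equation}\label{max}
\sup_{\substack{|t|\le r\\ \zeta\in Z}}|H(t,\zeta)|\ \le\ \sup_{\substack{|t|\le2r\\ \zeta\in Z,\ |\zeta-\zeta_0|\le e^{-cr}}}|H(t,\zeta)|.
\end{equation}
\end{lem}

\begin{proof}
Let $S$ and $S'$ denote the left and the right side. Both are finite by \eqref{funct}, because $P(Z)$ is relatively compact in $Z$. Suppose $S>S'$, and put $\delta:=(S-S')/r$. The continuous function
\[
\mu(\rho,\zeta):=\max_{|t|\le\rho}|H(t,\zeta)|+\delta\rho
\]
increases strictly to infinity with $\rho$, and $\mu(r,\zeta)\le S+\delta r$ on $Z$. Therefore
\begin{equation}\label{level}
\mu(R(\zeta),\zeta)=S+\delta r
\end{equation}
defines a continuous function $R:Z\to[r,\infty)$. We check the assumptions of lemma \ref{harnack}.

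From \eqref{level} we get $\delta(R(\zeta)-r)\le S-\max_{|t|\le r}|H(t,\zeta)|$. Hence $\inf_ZR=r$.

By \eqref{funct} we have $\mu(\rho,P\zeta)\le\mu(\rho+T,\zeta)$ and $\mu(\rho,\zeta)\le\mu(\rho+T,P\zeta)$. This implies \eqref{lip}.

To show that $-\log R$ is plurisubharmonic, let $g$ map a neighborhood of the closed unit disc holomorphically to $Z$. Let $p$ be a polynomial with $|e^p|\le R\circ g$ on the unit circle. We have to extend this inequality to the disc. For each $|\theta|\le1$, the function
\[
w\mapsto|H(\theta e^{p(w)},g(w))|+\delta|e^{p(w)}|
\]
is subharmonic. It is at most $S+\delta r$ on the circle, and hence in the disc. Maximizing over $\theta$ gives $\mu(|e^p|,g)\le S+\delta r$, i.e.\ $|e^p|\le R\circ g$, as required.

Finally, let $\zeta\in Z$ satisfy $|\zeta-\zeta_0|\le e^{-cr}$. Then $\mu(2r,\zeta)\le S'+2\delta r=S+\delta r$, and so $R(\zeta)\ge2r$. This contradicts lemma \ref{harnack}.
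\end{proof}

Since $r_0$ does not depend on $H$, we can apply \eqref{max} to time translates of $H$. This links the source to the target.

\begin{lem}\label{rigid}
Let $g$ be a holomorphic map from a neighborhood of $\zeta_0$ to $\Omega$. Assume $\Phi^t(g(\zeta_0))$ converges exponentially to an equilibrium $v$, for $t\to+\infty$. Let $F:\Omega\to\CC$ be holomorphic. Let $H$ be as in \eqref{funct}, with
\begin{equation}\label{agree}
H(t,\zeta)=F(\Phi^t(g(\zeta)))
\end{equation}
for all $\zeta\in Z$ near $\zeta_0$ and all small $t>0$.\\
Then $H(t,\zeta_0)=F(v)$ for all $t\in\CC$.
\end{lem}

\begin{proof}
Take $b,c,\delta_s$ from lemma \ref{tube}, with $s=nT$ and large $n\in\mathbb N$. Let $\zeta\in Z$ satisfy $|\zeta-\zeta_0|\le e^{-2cs}$. Then $\|g(\zeta)-g(\zeta_0)\|\le e^{-cs}$. By the identity theorem, \eqref{agree} extends along the real solution, and then to the disc $|t-s|\le2bs$. Therefore
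\[
|H(s+t,\zeta)-F(v)|\le C\delta_s\qquad\text{for }|t|\le2bs,
\]
where $C$ is a Lipschitz constant of $F$ near $v$.

The function $H(s+t,\zeta)-F(v)$ also satisfies \eqref{funct}. We apply lemma \ref{maxp} to it, with $r=bs$ and with $2c/b$ in place of $c$. For $|t|\le bs$, the bound $C\delta_s$ thus holds on all of $Z$. At $\zeta=\zeta_n$ we obtain
\[
|H(t,\zeta_0)-F(v)|=|H(nT+t,\zeta_n)-F(v)|\le C\delta_{nT}\qquad\text{for }|t|\le bnT.
\]
Now fix $t$ and let $n\to\infty$.
\end{proof}

\section{Proof of main results}\label{Pro}
All results on flows follow from one statement about charts.

\begin{lem}\label{core}
Let $\Gamma$ be a connecting orbit, and take any unstable chart with \eqref{zetaj}. Let $F$ be holomorphic on $\Omega$ and not constant along $\Gamma$. Define $R$ by \eqref{R}, for $G(t,\zeta)=F(z(t,\zeta))$.\\
Then $R$ is finite at some point of the hull $Z$. In particular, $F(z(\cdot,\zeta))$ is complex entire only for a pluripolar set of $\zeta\in U$.
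\end{lem}

\begin{proof}
Suppose $R=\infty$ on $Z$. By lemma \ref{hartogs}, the Taylor series of $G$ defines a holomorphic function $H$ near $\CC\times Z$. It satisfies \eqref{funct}, by \eqref{shift}, and \eqref{agree} with $g=h$. Lemma \ref{rigid} shows that the analytic function $F\circ\Gamma$ is constant, contrary to our assumption. The second claim now follows from lemma \ref{hartogs}.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
Lemma \ref{core} proves the claim in $W^u_{\rm loc}$\,. The maps $z_0\mapsto h^{-1}(z(-nT))$, $n\in\mathbb N$, form a countable atlas of $W^u$, and time shifts preserve entire functions. This proves the claim in $W^u$. If the source is an equilibrium, we reverse time to treat $W^s$.
\end{proof}

\begin{proof}[Proof of corollary \ref{blow}]
Let $F$ be a coordinate which varies along $\Gamma$. By theorem \ref{main}, $F(z(t))$ is not entire for almost every real $z_0\in W^u$. Next apply lemma \ref{hartogs} to $F(\Phi^t(z_0))$, on the domain $\CC^N$. The alternative $R\equiv\infty$ has just been excluded. Hence $F(z(t))$ is not entire for almost every $z_0\in\RR^N$, either.

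It remains to show that a solution without either type of blow-up is entire. In that case, the real flow of $\mi f$ defines $w(\sigma,\tau):=\Phi^{\mi\tau}(z(\sigma))$ on all of $\RR^2$, and $\partial_\tau w=\mi f(w)$. Both $\partial_\sigma w$ and $f(w)$ solve $\partial_\tau y=\mi f'(w)y$, and they agree at $\tau=0$. Hence $\partial_\tau w=\mi\partial_\sigma w$. So $w$ is an entire extension of $z$.
\end{proof}

\begin{proof}[Proof of corollary \ref{stein}]
Embed the Stein manifold as a closed submanifold of some $\CC^N$. By Cartan's theorem B, the vector field extends to an entire $f$. Suppose a connecting orbit exists. Construct its unstable chart within the Stein manifold. By completeness, all solutions in that chart are entire. This contradicts lemma \ref{core}.
\end{proof}

\begin{proof}[Proof of theorem \ref{rate}]
A fixed time shift changes $\varrho$ by a bounded amount, and small distances by a bounded factor. We may therefore work in the chart \eqref{zetaj}.

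Take $R$ from lemma \ref{core}. The functions $R_n:=R\circ P^n$ satisfy \eqref{lip}, and $-\log R_n$ is plurisubharmonic. By \eqref{kappa}, \eqref{lip}, and lemma \ref{core}, their infima $r_n$ over $Z$ satisfy
\[
\kappa n\le r_n\le\inf_ZR+nT<\infty
\]
for large $n$. Fix any $c>0$. For all large $n$, lemma \ref{harnack} provides $\zeta\in Z$ with
\[
|\zeta-\zeta_0|\le e^{-c\kappa n},\qquad R(\zeta)\le R_n(\zeta)+nT<2r_n+nT<4nT.
\]
By \eqref{R}, we have $\varrho<4nT$ at points arbitrarily close to $\zeta$. Given small $\delta$, take the least $n$ with $Ce^{-c\kappa n}<\delta$, where $C$ is a Lipschitz constant of $h$ near $\zeta_0$\,. The infimum in \eqref{olog} is then at most $\frac{4T}{c\kappa}\log(1/\delta)+\mathcal O(1)$. Since $c$ was arbitrary, the theorem is proved.
\end{proof}

\begin{proof}[Proof of theorem \ref{thmpde}]
Claim (i) is lemma \ref{core}. For claim (ii), let $F$ be a continuous linear functional which varies along $\Gamma$. Fix $\zeta$ outside the pluripolar set of that lemma.

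By \eqref{kappa}, the formula $z(t)=h(\varphi^{t+nT}(P^n\zeta))$ extends the solution to the discs $|t+nT|<\kappa n$, for all large $n$. These extensions agree on the real axis, and hence on overlaps. For each $\eta>0$, the discs cover a left half of the strip $|\Im t|<\eta$. Thus each $\sigma\mapsto z(\sigma+\mi\tau)$ is a solution of \eqref{pde} for $\sigma$ near $-\infty$, and converges to the source there.

Suppose all these solutions exist for all forward time. The maps $\Phi^n$ are holomorphic on their open domains. Therefore $z(t):=\Phi^n(z(t-n))$, with $n$ large, defines an entire extension. This contradicts our choice of $\zeta$. So one of the solutions has a finite maximal time of existence. It is unbounded there, because $f$ is bounded on bounded sets; see \cite[theorem 3.3.4]{H}.
\end{proof}

\section{Entire maps are not flows}\label{Dis}
An entire map extends its local unstable manifold by iteration. A symmetry turns this into an extension in complex time, to which lemma \ref{rigid} applies.

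\begin{proof}[Proof of theorem \ref{thmmap}]
Suppose a symmetry $\xi$ satisfies \eqref{signs}. Let $\Phi^t$ now denote its local flow. For small $t$, it fixes $v_\pm$ and commutes with $\Psi$ near $\Lambda$. It therefore preserves the germs of the unstable manifold of $v_-$ and of the stable manifold of $v_+$\,, under $\Psi$. Thus $\xi$ is tangent to both.

Parametrize the local unstable manifold by $h:U\to\CC^N$, with $\Psi\circ h\circ Q=h$ for a contraction $Q$. The restriction of $\xi$ defines a local flow $\varphi^t$ on $U$, which fixes $0$ and commutes with $Q$. For $t$ in any bounded disc, and all sufficiently large $n$, we can define
\[
H_0(t,\zeta):=\Psi^n\big(h(\varphi^t(Q^n\zeta))\big).
\]
This does not depend on $n$. Since $\Psi$ is entire, $H_0$ is holomorphic on $\CC\times U$. For small $t$ it equals $\Phi^t(h(\zeta))$.

By the first inequality in \eqref{signs}, the time-$(-1)$ map $P$ of $\varphi$ is a contraction of a small ball $V\subseteq U$, in a suitable Hermitian norm. By construction, $H_0(t+1,P\zeta)=H_0(t,\zeta)$ on $\CC\times V$. Shift indices such that $x_0=h(\zeta_0)$ with $\zeta_0\in V$. Here $\zeta_0\ne0$, or else $x_0=v_-=v_+$\,.

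By the second inequality in \eqref{signs}, $v_+$ is a sink of $\xi$ within the local stable manifold of $\Psi$. We can therefore fix $m$ such that $\Phi^t(x_m)\to v_+$ exponentially, for $t\to+\infty$. Put $H:=\Psi^m\circ H_0$ and $g:=\Psi^m\circ h$. Then $H$ is holomorphic on $\CC\times V$ and satisfies \eqref{funct} with $T=1$. Near $(0,\zeta_0)$, commutation gives $H(t,\zeta)=\Phi^t(g(\zeta))$. We apply lemma \ref{rigid} to each component, and obtain
\[
x_m=H(0,\zeta_0)=v_+\,.
\]
This contradicts our assumption on the orbit.
\end{proof}

\begin{proof}[Proof of corollary \ref{corint}]
Suppose $\Psi$ is the time-$\eps$ map of $\xi$ near $\Lambda$, with $\eps>0$. Then $\xi$ is a symmetry, and $\Psi'(v_\pm)=\exp(\eps\xi'(v_\pm))$. This implies \eqref{signs}, which is impossible. Claim (i) follows.

For claim (ii), suppose such integrals exist. Their Hamiltonian vector fields $\xi_1,\dots,\xi_d$ are symmetries, because $\Psi$ is symplectic. Their linearizations at the fixed point therefore preserve $E^u$ and $E^s$. Hence they commute with the linear map $B$ which equals $+\mathrm{id}$ on $E^u$ and $-\mathrm{id}$ on $E^s$. Both subspaces are Lagrangian, and so $B\in\mathfrak{sp}(2d,\CC)$. A Cartan subalgebra is its own centralizer. Therefore $B$ is the linearization of a linear combination $\xi$ of the $\xi_j$\,. This symmetry satisfies \eqref{signs}, in contradiction to theorem \ref{thmmap}.
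\end{proof}

\end{document}
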